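\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\title[Property A by reweighting]{From Uniform Local Amenability to Property A by reweighting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, self-contained proof of Elek's theorem that uniformly locally amenable graphs of bounded degree have Property A. We repeatedly delete a separator and multiply the weights of the deleted vertices by a large constant. One inequality for the total weight then shows that every vertex is deleted only rarely. The proof needs neither linear programming duality nor a separator theorem for arbitrary weights.
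\end{abstract}
\maketitle

\section{Introduction}
Throughout, $S$ is a graph with vertex set $V$ and degrees at most $d$. It need not be connected. Subsets of $V$ are viewed as induced subgraphs, and for a weight function $w$ we write $w(A)=\sum_{x\in A}w(x)$. We begin with the three notions used in this note.

\subsection{Uniform Local Amenability}
This notion is due to Brodzki, Niblo, \v{S}pakula, Willett and Wright \cite{ULA}. For $E\subset A\subset V$, let $\partial_A E$ be the set of vertices of $E$ that have a neighbour in $A\setminus E$.
\begin{defin}\label{ula}
The graph $S$ is {\bf uniformly locally amenable} if for each $\delta>0$ there is a $K$ such that every finite nonempty $A\subset V$ contains a nonempty set $E$ with $|E|\leq K$ and $|\partial_A E|\leq\delta|E|$.
\end{defin}
\noindent
In \cite{Elek} the condition is imposed on all finite subgraphs. We need it only for the induced ones.

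\subsection{Sparse sequences of separators}
A {\bf $K$-separator} of a graph is a set of vertices whose deletion leaves only components with at most $K$ vertices.
\begin{defin}
Given subsets $Y_0,Y_1,\dots$ of $V$, let $N_T(x)$ be the number of indices $t<T$ with $x\in Y_t$. The sequence is {\bf $\eta$-sparse} if
$$\limsup_{T\to\infty}\frac{N_T(x)}{T}\leq\eta\qquad\text{for every }x\in V.$$
\end{defin}

\subsection{Property A}
Two forms of Yu's Property A \cite{Yu} are relevant here. The first is the definition adopted in \cite{Elek}, and the second is the customary one of Higson and Roe \cite{HR}.
\begin{defin}
The graph $S$ has {\bf Property A} if for each $\eps>0$ there is a $K$ for which the following hold.
\begin{itemize}
\item[(A1)] For every finite subgraph $G$ of $S$ and every $u:V(G)\to[0,\infty)$, some $K$-separator $Y$ of $G$ satisfies $u(Y)\leq\eps\,u(V(G))$.
\item[(A2)] There are probability measures $\Theta(x)$, $x\in V$, with $\Theta(x)$ supported in the ball $B_K(x)$, such that $\|\Theta(x)-\Theta(y)\|_1<\eps$ whenever $x$ and $y$ are adjacent.
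\end{itemize}
\end{defin}
\noindent
By a theorem of Sako \cite{Sako}, either condition alone defines the same property. We verify both directly, so that theorem is not used.

\subsection{The main theorem}
The following result answered a question raised in \cite{ULA}.
\begin{theorem}[Elek \cite{Elek}]\label{main}
Every uniformly locally amenable graph of bounded degree has Property A.
\end{theorem}

Elek's proof rests on a result of Romero, Wrochna and \v{Z}ivn\'y \cite[Lemma 8.1]{RWZ}: monotone hyperfinite classes are fractionally cc-fragile. The simplest complete proof we know of is the one by Elek and Tim\'ar \cite[Section 2]{ET}, which follows the same route and has two substantial steps. First it finds a light separator for an arbitrary weight function. To do so it sorts the weights into geometric classes, discards a periodic family of classes chosen by pigeonhole, and separates the remaining bands from each other. It then cuts each band finely enough to compensate for the spread of weights inside it. Second, it turns these separators into a random separator by convex duality.

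We replace both steps by a single iteration. Give each vertex an integer counter. In each round, delete the vertices that have a neighbour with a larger counter, together with a small separator of each set on which the counter is constant. Add $1$ to the counters of the deleted vertices, restore the graph, and repeat. With $M^{\text{counter}}$ as the weight, the total weight grows by a factor of at most $d+2$ per round, while a deleted vertex has its own weight multiplied by $M$. For large $M$, no vertex can be deleted often.

Several ingredients are borrowed. Lemma \ref{peel} is the standard peeling argument, as in \cite{ULA,Elek}. Deleting vertices next to much heavier ones, and using unweighted separators where the weights are comparable, comes from \cite{RWZ}. The iteration is an instance of the multiplicative weights method \cite{AHK,FS}, and the averaging in Section \ref{average} is routine. The new point is to take the multiplier as large as the reciprocal of the F\o lner ratio. Distinct weights then always differ by a factor of at least $M$, so there are no bands to construct and arbitrary weights never have to be handled.

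\section{Uniform Local Amenability gives small separators}
From now on $S$ is uniformly locally amenable. Fix $M\geq2$, and let $K$ be given by Definition \ref{ula} for $\delta=1/M$.

\begin{lemma}\label{peel}
Every finite $A\subset V$ has a $K$-separator with at most $|A|/M$ vertices.
\end{lemma}
\begin{proof}
Put $A_1=A$. While $A_j$ is nonempty, choose a nonempty $E_j\subset A_j$ with $|E_j|\leq K$ and $|\partial_{A_j}E_j|\leq|E_j|/M$, and put $A_{j+1}=A_j\setminus E_j$. The sets $E_j$ partition $A$, so $Y=\bigcup_j\partial_{A_j}E_j$ has at most $|A|/M$ vertices. An edge between $E_j$ and a later $E_k$ has an endpoint in $\partial_{A_j}E_j$. Hence each component of $A\setminus Y$ lies in a single $E_j$.
\end{proof}

\section{Small separators give a sparse sequence}
\begin{lemma}\label{round}
Let $w:V\to\{M^k:k\in\Z\}$ satisfy $w(V)<\infty$. Then $S$ has a $K$-separator $Y$ with $w(Y)\leq(d+1)\,w(V)/M$.
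\end{lemma}
\begin{proof}
The level sets of $w$ are finite. Apply Lemma \ref{peel} to each of them, and let $Q$ be the union of the resulting separators. Then $w(Q)\leq w(V)/M$.

Let $P$ be the set of vertices that have a strictly heavier neighbour. Each $x\in P$ has a neighbour $y$ with $w(x)\leq w(y)/M$, and each $y$ has at most $d$ neighbours. Thus $w(P)\leq d\,w(V)/M$.

Put $Y=P\cup Q$. Adjacent vertices outside $P$ have equal weights, so each component of $V\setminus Y$ lies in one level set. As it avoids $Q$, it has at most $K$ vertices.
\end{proof}

\begin{propo}\label{sparse}
The graph $S$ has an $\eta$-sparse sequence of $K$-separators, where $\eta=\log(d+2)/\log M$.
\end{propo}
\begin{proof}
We may treat the components of $S$ separately, so assume that $V=\{x_1,x_2,\dots\}$ is finite or countable. Put $w_0(x_i)=M^{-i}$, so that $w_0(V)\leq1$. Given $w_t$, let $Y_t$ be the separator provided by Lemma \ref{round}, and obtain $w_{t+1}$ by multiplying $w_t$ by $M$ on $Y_t$. The new weights are again powers of $M$, and
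$$w_{t+1}(V)\leq w_t(V)+M\,w_t(Y_t)\leq(d+2)\,w_t(V).$$
So the process continues forever, and for all $i$ and $T$,
$$M^{N_T(x_i)-i}=w_T(x_i)\leq w_T(V)\leq(d+2)^T.$$
Taking logarithms gives $N_T(x_i)\leq i+\eta T$.
\end{proof}

\section{Sparse sequences give Property A}\label{average}
\begin{proof}[Proof of Theorem \ref{main}]
Given $\eps>0$, take $M$ so large that $4\eta<\eps$, and let $Y_0,Y_1,\dots$ be the $K$-separators of Proposition \ref{sparse}.

(A1) Since $G$ is finite, there is a $T$ with $N_T(x)\leq\eps T$ for all $x\in V(G)$. Then
$$\frac1T\sum_{t<T}u\big(Y_t\cap V(G)\big)=\sum_{x\in V(G)}u(x)\frac{N_T(x)}{T}\leq\eps\,u(V(G)).$$
Each $Y_t\cap V(G)$ is a $K$-separator of $G$, so one of them is as required.

(A2) Choose a base vertex in each component of $V\setminus Y_t$. Let $z_t(x)$ be the base vertex of the component containing $x$, or $x$ itself if $x\in Y_t$. Then $z_t(x)\in B_K(x)$. Let $\Theta_T(x)$ be the distribution of $z_t(x)$ when $t$ is uniform in $\{0,\dots,T-1\}$. If $x$ and $y$ are adjacent, then $z_t(x)=z_t(y)$ unless $x$ or $y$ lies in $Y_t$. Therefore
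$$\|\Theta_T(x)-\Theta_T(y)\|_1\leq\frac{2\big(N_T(x)+N_T(y)\big)}{T}.$$
The balls are finite, so the sequence $(\Theta_T)$ has a cluster point $\Theta$ in the compact space $\prod_{x\in V}\operatorname{Prob}(B_K(x))$. It satisfies $\|\Theta(x)-\Theta(y)\|_1\leq4\eta<\eps$ for all adjacent $x$ and $y$.
\end{proof}

\section{A remark on the constants}
The proof never changes $K$. For $0<\eps<1$, it gives (A1) with the constant $K$ of Definition \ref{ula} as soon as $\delta<(d+2)^{-1/\eps}$. For comparison, the argument in \cite{ET} takes $\delta=(\eps/3d)^{L-1}\eps/3$, where $L$ is the least integer above $3/\eps$. If $K$ is to be preserved, an exponential dependence on $1/\eps$ is unavoidable, as trees show (compare the lower bounds in \cite{DS}).

Let $S$ be the infinite rooted binary tree, let $m\geq3$, and put $M=2^{m-2}$. Then $K=2M$ works for $\delta=1/M$. Indeed, if a finite set $A$ has a component with fewer than $M$ vertices, take that component as $E$. Otherwise take a deepest $v\in A$ that has at least $M$ descendants in its component of $A$, counting $v$ itself, and let $E$ be the set of these descendants. Then $M\leq|E|<2M$ and $\partial_AE\subset\{v\}$.

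Now let $G$ consist of the levels $0,\dots,m$, and give each vertex of level $j$ the weight $u=2^{-j}$, so that $u(V(G))=m+1$. After a $K$-separator $Y$ is deleted, at most $K=2^{m-1}$ of the $2^m$ leaves are still joined to the root. A uniformly random path from the root to a leaf therefore meets $Y$ with probability at least $1/2$. The expected number of its vertices in $Y$ is $u(Y)$, so $u(Y)\geq1/2$. Thus (A1) with this $K$ forces
$$\eps\geq\frac1{2m+2}=\frac{1}{2\log_2(1/\delta)+6}.$$

\end{document}
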